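\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,latexsym,enumerate}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tz}{\tilde{z}}

\newtheorem{example}{Example}[section]
\newtheorem{Def}[example]{Definition}
\newtheorem{lem}[example]{Lemma}
\newtheorem{prop}[example]{Proposition}
\newtheorem{Theo}[example]{Theorem}
\newtheorem{cor}[example]{Corollary}
\newenvironment{prf}{\noindent{\bf Proof} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\large\bf COVERING GROUPS OF ARBITRARY TOPOLOGICAL GROUPS}
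\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

No local conditions are imposed on spaces in this paper unless they are stated. A {\em covering morphism} is a morphism of topological groups $p\colon\tilde X\to X$ which is a local homeomorphism. It need not be surjective. We write $\pi_0X$ for the group of path components and $\pi_1X$ for the fundamental group at the identity $e$, and we call $X$ {\em simply connected} if $\pi_1X=0$.

Suppose for the moment that $X$ is locally path connected and semi-locally simply connected. Taylor \cite{Ta} found a class in $H^3(\pi_0X,\pi_1X)$ which decides whether the universal cover of $X$ can be made into a covering group. Brown and Mucuk \cite[Theorems 5.4 and 6.3]{BM} extended this to all covering groups of $X$. Given a homomorphism $\theta\colon\Phi\to\pi_0X$ and an invariant subgroup $N$ of $\pi_1X$, they showed that some covering morphism induces $\theta$ on $\pi_0$ and has image $N$ on $\pi_1$ exactly when a class in $H^3(\Phi,\pi_1X/N)$ vanishes. They classified the simply connected coverings by $H^2$, and they deduced that $X$ always has a surjective simply connected covering \cite[Corollary 5.6]{BM}. Rumynin, Vakhrameev and Westaway \cite{RVW} later identified the obstruction with the Sinh invariant of a 2-group, under the same local conditions.

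Related obstructions are known for crossed modules which have local sections, by work of Neeb \cite[Theorem III.8]{Ne} on infinite-dimensional Lie groups and of Wagemann and Wockel \cite{WW} on topological groups. For second countable locally compact groups there is Moore's measurable cohomology; see \cite{AM}. Coverings of groups with bad local properties have been studied by Berestovskii and Plaut \cite{BP}, who construct generalised universal covers as inverse limits, and by Eda and Matijevi\'c \cite{EM}, who lift group structures to connected covering spaces. Those two papers are not concerned with the obstruction carried by the group of components.

Our main result, Theorem \ref{main}, extends the existence and classification theorem of Brown and Mucuk to every covering morphism of every topological group. The statement has to change, since the original one is false even for semi-locally simply connected, locally compact groups. What is missing from the abstract group $\pi_0X$ is the system of sets $\pi_0U$, where $U$ runs through the neighbourhoods of $e$. A covering morphism lifts these sets to $\Phi$, and this lifting $\lambda$ has to be recorded along with $\theta$ (Section 1). From these data we build groups $\HH^n(\Phi,\lambda;A)$, which reduce to $H^n(\Phi,A)$ in the locally path connected case (Section 2). The obstruction lies in $\HH^3$ and the coverings are classified by $\HH^2$. As in \cite{BM}, this is deduced from a theorem on crossed modules (Theorem \ref{ext}). Our crossed modules are topological, but the boundary map need not have closed image or be open onto its image, and the quotient by the image need not have local sections.

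When the boundary map is open onto its image, as it is for a covering of the identity component, we show that the obstruction and the classification can be expressed in a standard theory, the sheaf cohomology of the nerve of a topological group (Theorem \ref{sheaf}). Again no local sections are required.

In Section 6 we determine exactly which locally compact groups satisfy Corollary 5.6 of \cite{BM}. A surjective simply connected covering exists if and only if all essential loops are detected by an invariant finite-dimensional space of rational \v Cech classes together with an invariant finite group of classes modulo some integer (Theorem \ref{lc}). This is always so in finite dimensions. Section 7 gives a locally compact group for which it fails. It also gives a group whose identity component is a circle and whose classical obstruction is zero, but in which no covering morphism unwraps the circle at all.

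\section{Covering morphisms and crossed modules}

Topological groups need not be Hausdorff, except that locally compact groups are. A covering morphism is the same thing as an open morphism with discrete kernel. It is a covering map, possibly with some empty fibres, so paths and homotopies lift in the usual way.

We shall work with germs of functions which are {\em not} assumed to be continuous. An equation between germs is required to hold on some neighbourhood, which may depend on the parameters in the equation. The first lemma is the familiar description of a group topology by neighbourhoods of the identity.

\begin{lem}\label{top}
Let $p\colon E\to X$ be a homomorphism from an abstract group to a topological group. Let $\sigma$ be the germ at $e$ of a function $X\to E$ such that
\[
p\sigma(u)=u,\qquad \sigma(uv)=\sigma(u)\sigma(v),\qquad
g\sigma(u)g^{-1}=\sigma\bigl(p(g)\,u\,p(g)^{-1}\bigr),
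\]
the last for each $g$ in a generating set of $E$. Then $E$ has a unique group topology for which $p$ is a covering morphism with local inverse $\sigma$ at the identity. Conversely, the local inverse of a covering morphism satisfies these equations.
\end{lem}

\begin{prf}
The elements $g$ which satisfy the third equation form a subgroup, so it holds for all $g$. The sets $\sigma(U)$, for small neighbourhoods $U$ of $e$, therefore satisfy the axioms for a base at the identity of a group topology. If $U$ is small and open, and $u\in U$, then $\sigma(u)\sigma(V)=\sigma(uV)$ for small $V$. So $\sigma(U)$ is open and $p$ maps it homeomorphically onto $U$. Uniqueness and the converse are clear.
\end{prf}

A {\em topological crossed module} $\cM$ is a morphism of topological groups $\mu\colon M\to X$, with a jointly continuous left action of $X$ on $M$ by automorphisms, such that
\[
\mu({}^xm)=x\mu(m)x^{-1},\qquad {}^{\mu(m)}n=mnm^{-1}.
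\]
We put $A=\Ker\mu$ and $Q=X/\mu M$, and write $\bar x$ for the image of $x$ in $Q$. Until Section 5 we give $Q$ no topology. The group $A$ is central in $M$ and is a $Q$-module, which we write additively.

\begin{Def}\label{adm}{\em
We call $\cM$ {\em admissible} if there are neighbourhoods $U$ of $e$ in $X$ and $W$ of $1$ in $M$ with the following property: if $w_1,\dots,w_n\in W$, if $\mu(w_j\cdots w_1)\in U$ for all $j$, and if $\mu(w_n\cdots w_1)=e$, then $w_n\cdots w_1=1$.

The germ at $x\in X^n$ of a function $f$, with values in any set, is {\em flat} if $f(\mu(w)y)=f(y)$ for all $(w,y)$ near $(1,x)$ in $M^n\times X^n$.}
\end{Def}

The case of a single element $w_1$ shows that $A$ is discrete when $\cM$ is admissible. The next definition is a topological form of the extensions of Taylor and Dedecker used in \cite[Section 5]{BM}.

\begin{Def}{\em
A {\em covering extension of type $\cM$} consists of a covering morphism $p\colon E\to X$ and an exact sequence of abstract groups
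\[
1\longrightarrow M\stackrel{i}{\longrightarrow}E\stackrel{q}{\longrightarrow}\Phi\longrightarrow1
\]
such that $i$ is continuous, $pi=\mu$, and $g\,i(m)g^{-1}=i({}^{p(g)}m)$ for $g\in E$, $m\in M$. An {\em equivalence} between two of these, with the same $\Phi$, is an isomorphism of topological groups commuting with $i$, $p$ and $q$.

An {\em $\cM$-kernel} $(\theta,\lambda)$ is a homomorphism $\theta\colon\Phi\to Q$ together with a flat germ $\lambda$ at $e$ of a function $X\to\Phi$ such that
\begin{equation}\label{ker}
\theta\lambda(u)=\bar u,\qquad \lambda(uv)=\lambda(u)\lambda(v),\qquad
\phi\lambda(u)\phi^{-1}=\lambda(xux^{-1})\ \text{ whenever }\theta\phi=\bar x.
\end{equation}}
\end{Def}

\begin{prop}\label{nec}
Given a covering extension with local inverse $\sigma$, define $\theta$ by $\theta q(g)=\overline{p(g)}$ and put $\lambda=q\sigma$. Then $(\theta,\lambda)$ is an $\cM$-kernel, and $\cM$ is admissible.
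\end{prop}

\begin{prf}
By continuity of $i$ we have $i(w)=\sigma(\mu w)$ for $w$ near $1$. So there are neighbourhoods $U,W$ with $\sigma(\mu(w)u)=i(w)\sigma(u)$ for $u\in U$, $w\in W$. Hence $\lambda$ is flat. In the situation of Definition \ref{adm}, induction gives $i(w_j\cdots w_1)=\sigma\mu(w_j\cdots w_1)$, and so $\cM$ is admissible. If $\theta\phi=\bar x$ then some $g\in E$ has $q(g)=\phi$ and $p(g)=x$. Thus (\ref{ker}) follows from Lemma \ref{top}.
\end{prf}

We call $(\theta,\lambda)$ the $\cM$-kernel of the extension. The extension is {\em proper} if $\Phi=Q$ and $\theta=\id$, in which case $\lambda(u)=\bar u$.

Every $\cM$-kernel can be reduced to this case. Let
\[
X_\Phi=\{(x,\phi)\in X\times\Phi:\bar x=\theta\phi\}.
\]
By Lemma \ref{top}, the germ $u\mapsto(u,\lambda u)$ makes $X_\Phi\to X$ a covering morphism. The homomorphism $M\to X_\Phi$, $m\mapsto(\mu m,1)$, is continuous because $\lambda$ is flat. With the action through $X$ it is a topological crossed module $\cM_\Phi$, with kernel $A$ and cokernel $\Phi$, and it is admissible if $\cM$ is. For a covering extension inducing $\theta$, the homomorphism $(p,q)\colon E\to X_\Phi$ is a covering morphism exactly when $q\sigma=\lambda$. This proves the following.

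\begin{prop}\label{red}
Covering extensions of type $\cM$ with $\cM$-kernel $(\theta,\lambda)$ are the same as proper covering extensions of type $\cM_\Phi$, and they have the same equivalences.
\end{prop}

\section{The cohomology of a kernel}

Let $\cM$ be admissible. Let $C^n$ be the group of all functions $Q^n\to A$, which we also regard as functions on $X^n$. The usual coboundary is
\[
(\delta f)(y)=y_1\cdot f(d_0y)+\sum_{j=1}^{n+1}(-1)^jf(d_jy),\qquad y\in X^{n+1},
\]
where $d_0$ and $d_{n+1}$ omit the first and last entry, and the other $d_j$ multiply $y_j$ by $y_{j+1}$.

Let $D^n$ be the group of families $c=(c_x)_{x\in X^n}$ in which $c_x$ is a flat germ at $x$ with values in $A$, and
\begin{equation}\label{fam}
c_x(x)=0,\qquad c_{\mu(m)x}(\mu(m)y)=c_x(y)\quad(m\in M^n,\ y\text{ near }x).
\end{equation}
Thus an element of $D^n$ amounts to one germ for each point of $Q^n$, with no relation between different points. Note that $D^0=0$. Put
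\[
(\delta c)_x(y)=y_1\cdot c_{d_0x}(d_0y)+\sum_{j=1}^{n+1}(-1)^jc_{d_jx}(d_jy).
\]
To see that $\delta c\in D^{n+1}$, use the identity
\begin{equation}\label{mult}
\mu(m)y\;\mu(m')y'=\mu(m\,{}^ym')\,yy'\qquad(m,m'\in M,\ y,y'\in X).
\end{equation}
The element $m\,{}^ym'$ tends to $1$ as $(m,m',y)\to(1,1,x)$, so each term of $\delta c$ is flat. For fixed $m,m'$ it equals $(m\,{}^xm')w$, where $w\to1$ as $y\to x$, so flatness of $c$ shows that each term satisfies (\ref{fam}). We have $\delta\delta=0$ by the usual calculation.

Define $\rho\colon C^n\to D^n$ by $(\rho f)_x(y)=f(y)-f(x)$. Each element of $A$ has open stabiliser in $X$, and it follows that $\rho\delta=\delta\rho$. We can therefore form the mapping cone
\begin{equation}\label{cone}
C^n\oplus D^{n-1},\qquad d(f,c)=(\delta f,\ \rho f-\delta c).
\end{equation}

\begin{Def}{\em
For an $\cM$-kernel $(\theta,\lambda)$, the groups $\HH^n(\Phi,\lambda;A)$ are the cohomology groups of the complex (\ref{cone}) formed for the crossed module $\cM_\Phi$.}
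\end{Def}

They are related to the cohomology of the abstract group $\Phi$ by the exact sequence
\begin{equation}\label{les}
\cdots\to H^{n-1}(\Phi,A)\to H^{n-1}(D)\to\HH^n(\Phi,\lambda;A)\to H^n(\Phi,A)\to H^n(D)\to\cdots.
\end{equation}

\section{Covering extensions and their obstruction}

\begin{Theo}\label{ext}
Let $\cM$ be an admissible topological crossed module and let $(\theta,\lambda)$ be an $\cM$-kernel. There is a class
\[
k(\cM,\theta,\lambda)\in\HH^3(\Phi,\lambda;A)
\]
which is zero if and only if $(\theta,\lambda)$ is the $\cM$-kernel of a covering extension. In that case $\HH^2(\Phi,\lambda;A)$ acts freely and transitively on the equivalence classes of such extensions. The image of the class in $H^3(\Phi,A)$ is the usual obstruction for $\theta$ and the underlying abstract crossed module.
\end{Theo}

We follow Eilenberg and Mac Lane \cite{EML} in regarding a 3-cocycle as the associator of a non-associative product. The additional step is to choose a candidate for the local inverse of $p$ at each point, and to measure how far these candidates are from being multiplicative.

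\medskip
\begin{prf}
By Proposition \ref{red} we may assume that $\Phi=Q$ and $\theta=\id$.

{\em Step 1: the underlying set.} Choose a set-theoretic section $s\colon Q\to X$. Let $E=M\times Q$, with $M$ acting by left multiplication on the first factor, and let $p(m,a)=\mu(m)s(a)$. Then $p(m\tx)=\mu(m)p(\tx)$, and $A$ acts simply transitively on the fibre over each point of $X$. Any $M$-set over $X$ with these two properties is isomorphic to $E$, as one sees by choosing a point above each $s(a)$. This applies in particular to a proper covering extension, with $M$ acting through $i$. The automorphisms of $E$ as an $M$-set over $X$ are the maps $\tx\mapsto b(x)\tx$ with $b\in C^1$. Here and below $\tx,\ty,\tz$ denote points of $E$ above $x,y,z$.

{\em Step 2: products.} A {\em product} is a binary operation on $E$ such that
\begin{equation}\label{prod}
p(\tx\ty)=xy,\qquad (m\tx)(n\ty)=(m\,{}^xn)(\tx\ty).
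\end{equation}
To obtain one, choose $h(a,b)\in M$ with $s(a)s(b)=\mu(h(a,b))s(ab)$, and put
\[
(m,a)(n,b)=(m\;{}^{s(a)}n\;h(a,b),\ ab).
\]
The crossed module axioms give (\ref{prod}). All other products have the form $f(x,y)(\tx\ty)$, for a unique and arbitrary $f\in C^2$.

{\em Step 3: connections.} A {\em slice} through $\tx$ is a germ $\tau$ at $x$ of a section of $p$ such that $\tau(x)=\tx$ and
\[
\tau(\mu(w)x')=w\,\tau(x')\qquad\text{for $(w,x')$ near $(1,x)$}.
\]
Slices exist. Indeed, take $U,W$ as in Definition \ref{adm}, with $W$ symmetric, and a neighbourhood $O$ of $x$ with $OO^{-1}\subseteq U$. Consider the equivalence relation on $O$ generated by $x'\sim\mu(w)x'$, where $w\in W$ and both points lie in $O$. Choose a value of $\tau$ at one point of each class, taking $\tau(x)=\tx$, and extend it along chains by the displayed rule. Admissibility says that a closed chain leads back to the same value, so $\tau$ is well defined.

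A {\em connection} is a choice of a slice $\sigma_{\tx}$ through every $\tx$, such that
\begin{equation}\label{conn}
\sigma_{m\tx}(\mu(m)x')=m\,\sigma_{\tx}(x')\qquad(m\in M).
\end{equation}
Since $M$ acts freely on $E$, we obtain one by choosing a slice through one point of each orbit. Two slices through $\tx$ differ by a flat $A$-valued germ vanishing at $x$. Hence all other connections have the form $(-c_x)\sigma_{\tx}$, for a unique and arbitrary $c\in D^1$.

We have shown that $C^2\oplus D^1$ acts freely and transitively on the pairs consisting of a product and a connection.

{\em Step 4: the cocycle.} For such a pair define $k$ and $\kappa$, with values in $A$, by
\begin{align}
\tx(\ty\tz)&=k(x,y,z)\,\bigl((\tx\ty)\tz\bigr),\label{k}\\
\sigma_{\tx}(x')\,\sigma_{\ty}(y')&=\kappa_{(x,y)}(x',y')\;\sigma_{\tx\ty}(x'y')\qquad\text{for $(x',y')$ near $(x,y)$}.\label{kappa}
\end{align}
Replacing $\tx,\ty,\tz$ by $l\tx,m\ty,n\tz$ multiplies both triple products by $l\,{}^xm\,{}^{xy}n$. So $k\in C^3$. Comparison of the five bracketings of four elements gives $\delta k=0$. For the product in Step 2, $k$ is the usual obstruction cocycle, given by
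\[
{}^{s(a)}h(b,c)\,h(a,bc)=k(a,b,c)\,h(a,b)\,h(ab,c).
\]

Replacing $x',y'$ by $\mu(v)x',\mu(w)y'$, with $v,w$ small, multiplies both $\sigma_{\tx}(x')\sigma_{\ty}(y')$ and $\sigma_{\tx\ty}(x'y')$ by $v\,{}^{x'}w$. So $\kappa$ is flat. Next fix $m,n\in M$, and replace $\tx,\ty,x',y'$ by $m\tx,n\ty,\mu(m)x',\mu(n)y'$. The first of these two expressions is multiplied by $m\,{}^{x'}n$. So is the second, by (\ref{mult}), (\ref{conn}) and the definition of a slice, because $m\,{}^{x'}n=(m\,{}^xn)w$ with $w\to1$ as $x'\to x$. This proves (\ref{fam}) for $\kappa$, and the case $m,n\in A$ shows that $\kappa$ does not depend on the points chosen above $x$ and $y$. Thus $\kappa\in D^2$.

Now multiply $\sigma_{\tx}(x')$, $\sigma_{\ty}(y')$ and $\sigma_{\tz}(z')$, first with the brackets on the right and then with the brackets on the left. Omitting the subscripts on $\kappa$, we obtain the point $\sigma_{(\tx\ty)\tz}(x'y'z')$ acted on by
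\[
x'\cdot\kappa(y',z')+\kappa(x',y'z')+k(x,y,z)\qquad\text{and by}\qquad \kappa(x',y')+\kappa(x'y',z')
\]
respectively. By (\ref{k}) the difference is $k(x',y',z')$. Hence $\rho k=\delta\kappa$, and $(k,\kappa)$ is a cocycle of (\ref{cone}).

Suppose that the pair is changed by $(f,c)\in C^2\oplus D^1$. Then $k$ changes by $\delta f$. The left side of (\ref{kappa}) changes by $f(x',y')-c_x(x')-x'\cdot c_y(y')$, while $\sigma_{\tx\ty}(x'y')$ changes by $f(x,y)-c_{xy}(x'y')$. So $\kappa$ changes by $\rho f-\delta c$, and $(k,\kappa)$ changes by $d(f,c)$. The class of $(k,\kappa)$ is therefore independent of choices, and we take it as $k(\cM,\theta,\lambda)$. It is zero if and only if some pair has $k=0$ and $\kappa=0$.

{\em Step 5: pairs with zero cocycle.} The multiplication of a proper covering extension, together with the local inverses of $p$, is a pair with $k=0$ and $\kappa=0$. Conversely, consider any such pair. Left and right multiplications in $E$ cover translations of $X$ and are bijective on fibres, so they are bijective. Since the product is associative, $E$ is a group. By (\ref{prod}), the map $i(m)=m1$ is an injective homomorphism with cokernel $Q$, and
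\[
i(m)\tx=m\tx,\qquad \tx\,i(m)\tx^{-1}=i({}^xm).
\]
Put $\sigma=\sigma_1$. Applying (\ref{kappa}) to the pairs $(1,1)$, $(\tx,1)$ and $(1,\tx)$ gives
\[
\sigma(u)\sigma(v)=\sigma(uv),\qquad \tx\,\sigma(u)=\sigma_{\tx}(xu),\qquad \sigma(u)\,\tx=\sigma_{\tx}(ux)
\]
for $u,v$ near $e$. The last two equations give $\tx\sigma(u)\tx^{-1}=\sigma(xux^{-1})$. By Lemma \ref{top}, $p$ is a covering morphism for a unique topology with local inverse $\sigma$, and its local inverse at $\tx$ is $\sigma_{\tx}$. Since $i(w)=\sigma(\mu w)$ for small $w$, the map $i$ is continuous. Thus the pairs with zero cocycle are exactly the structures of proper covering extension on $E$.

{\em Step 6: classification.} If these structures exist, Step 4 shows that the 2-cocycles of (\ref{cone}) act on them freely and transitively. By Step 1, two of them are equivalent exactly when one is the pull-back of the other by a map $\tx\mapsto b(x)\tx$. This pull-back changes the pair by $(\delta b,\rho b)=d(b,0)$. Since $D^0=0$, these are all the 2-coboundaries.
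\end{prf}

\section{Coverings of arbitrary topological groups}

Let $X$ be any topological group. Call a subgroup $N$ of $\pi_1X$ {\em admissible} if it is invariant under conjugation by $X$ and contains the image of $\pi_1(U,e)$ for some neighbourhood $U$ of $e$.

Let $P$ be the group of paths in $X$ starting at $e$, with pointwise multiplication and the compact-open topology. The group $X$ acts on it continuously by conjugation. For admissible $N$, the loops whose classes lie in $N$ form an $X$-invariant subgroup $\Omega_N$. If $\gamma,\eta\in P$, then
\[
(s,t)\longmapsto\gamma(s+(1-s)t)\;\eta(t)\;\gamma(s+(1-s)t)^{-1}
\]
is a homotopy with fixed end points from $\gamma\eta\gamma^{-1}$ to $\gamma(1)\eta\gamma(1)^{-1}$. It follows that $\Omega_N$ is normal, and that the end point map
\[
\mu\colon M_N=P/\Omega_N\longrightarrow X
\]
is a topological crossed module $\cM_N$, where $M_N$ has the quotient topology. Its kernel is $\pi_1X/N$ and its cokernel is $\pi_0X$. The sets $W(U)$ of classes of paths lying in $U$ form a base of neighbourhoods of $1$ in $M_N$.

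\begin{lem}\label{paths}
The crossed module $\cM_N$ is admissible. A germ at a point of $X^n$ is flat if and only if it is constant on the path components of some neighbourhood of that point.
\end{lem}

\begin{prf}
Choose $U$ so that all loops at $e$ in $UU$ have their classes in $N$, and take $W=W(U)$. Let $\gamma_1,\dots,\gamma_n$ be paths in $U$ whose classes are as in Definition \ref{adm}. The loop $\gamma_n\cdots\gamma_1$ is homotopic to the concatenation of the paths $\gamma_j(t)\gamma_{j-1}(1)\cdots\gamma_1(1)$. These lie in $UU$, so the loop belongs to $\Omega_N$.

Suppose that $f(\mu(w)y)=f(y)$ for $w\in W(U)^n$ and $y\in O$. Any path $\eta$ in $O$ can be subdivided so that the entries of $\eta(t)\eta(t_j)^{-1}$ lie in $U$ for $t_j\le t\le t_{j+1}$. So $f$ is constant along $\eta$. Conversely, if $O$ is a given neighbourhood of $x$, then for $(w,y)$ near $(1,x)$ the points $y$ and $\mu(w)y$ are joined by a path in $O$.
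\end{prf}

The notion of an $\cM_N$-kernel is therefore independent of $N$, and we call it a {\em kernel over $\pi_0X$}. It consists of a homomorphism $\theta\colon\Phi\to\pi_0X$ and a function $\lambda\colon\pi_0U\to\Phi$, defined up to shrinking $U$, which satisfy (\ref{ker}).

The complex (\ref{cone}) for $(\cM_N)_\Phi$ also involves only sets of path components. Translating germs to the identity, we may view an element of $D^n$ as assigning to each point of $\Phi^n$ an element of
\[
\varinjlim_U\ \{\text{functions }(\pi_0U)^n\to A\text{ which vanish at the base point}\}.
\]
The fundamental group enters only as the module of coefficients. We can now state the main result.

\begin{Theo}\label{main}
Let $X$ be any topological group, let $N$ be an admissible subgroup of $\pi_1X$, and let $(\theta,\lambda)$ be a kernel over $\pi_0X$. Then the class
\[
k(\cM_N,\theta,\lambda)\in\HH^3(\Phi,\lambda;\pi_1X/N)
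\]
is zero if and only if there are a covering morphism $p\colon\tilde X\to X$, with local inverse $\sigma$, and an isomorphism $\alpha\colon\pi_0\tilde X\to\Phi$, such that
\[
p_*\pi_1\tilde X=N,\qquad \theta\alpha=\pi_0(p),\qquad \alpha\,\pi_0(\sigma)=\lambda .
\]
In that case $\HH^2(\Phi,\lambda;\pi_1X/N)$ acts freely and transitively on the isomorphism classes of pairs $(p,\alpha)$. Every covering morphism to $X$ arises from some such $N,\theta,\lambda$.
\end{Theo}

\begin{prf}
Let $p\colon\tilde X\to X$ be a covering morphism, and put $N'=p_*\pi_1\tilde X$. Loops in the domain of $\sigma$ lift to loops, so $N'$ contains the classes of all small loops. It is invariant under $p\tilde X$, which is an open subgroup of $X$. Thus $N'$ is admissible when $p$ is surjective, and in general it is admissible for the group $p\tilde X$. The last sentence of the theorem is understood with $X$ replaced by this open subgroup when $N'$ is not invariant under all of $X$.

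Suppose that $N'=N$. Sending a path to the end point of its lift from the identity is a homomorphism $P\to\tilde X$. Its kernel is $\Omega_N$ and its image is the path component of the identity. The induced injection $i\colon M_N\to\tilde X$ is continuous, since $iW(U)\subseteq\sigma(U)$ for small $U$. Uniqueness of lifts gives $g\,i(m)g^{-1}=i({}^{p(g)}m)$. So $\tilde X$ is a covering extension of type $\cM_N$ with quotient $\pi_0\tilde X$, and $(\pi_0(p),\pi_0(\sigma))$ is its kernel in the sense of Proposition \ref{nec}. This proves the last assertion, and shows that a pair $(p,\alpha)$ gives a covering extension with $\cM_N$-kernel $(\theta,\lambda)$.

Conversely, let $E$ be a covering extension of type $\cM_N$. For $\gamma\in P$ put $\gamma_t(s)=\gamma(ts)$. Then $t\mapsto i[\gamma_t]$ is continuous, so it is the lift of $\gamma$. Hence $i$ is the map given by lifting paths. Its injectivity says that $p_*\pi_1E=N$. Its image is the path component of the identity, so $q$ induces an isomorphism $\alpha\colon\pi_0E\to\Phi$. The two constructions are mutually inverse and respect isomorphisms. Now apply Theorem \ref{ext} and Lemma \ref{paths}.
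\end{prf}

If $X$ is locally path connected, then flat germs are constant. So each $\theta$ admits exactly one $\lambda$, the groups $D^n$ are zero, and $\HH^n(\Phi,\lambda;A)=H^n(\Phi,A)$. If $X$ is also semi-locally simply connected, every invariant $N$ is admissible, and Theorem \ref{main} reduces to Theorems 5.4 and 6.3 of \cite{BM}.

In general, (\ref{les}) shows that when the classical obstruction vanishes there remains a second obstruction, in the cokernel of $H^2(\Phi,A)\to H^2(D)$. Example \ref{circle} shows that it can be non-zero.

\section{Sheaf cohomology and the identity component}

In this section $\cM$ is a topological crossed module for which $\mu$ is a covering morphism onto the subspace $\mu M$ of $X$. We give $Q$ the quotient topology.

Such an $\cM$ is admissible. To see this, choose a symmetric $W$ with $WWW\cap A=\{1\}$, and then $U$ with $U\cap\mu M\subseteq\mu W$. By induction, all the products $w_j\cdots w_1$ in Definition \ref{adm} lie in $W$, and the last lies in $W\cap A$.

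Two points of a small neighbourhood in $X^n$ which have the same image in $Q^n$ now differ by $\mu(w)$ with $w$ small. Since $X\to Q$ is open, flat germs at $x$ are just germs at $\bar x$ of functions on $Q^n$. By Lemma \ref{top}, an $\cM$-kernel is therefore the same as a covering morphism $\theta\colon\Phi\to Q$. The group $X_\Phi$ is the topological fibre product, and $\cM_\Phi$ again satisfies the hypothesis of this section.

Let $H^n_{ss}(\Phi,A)$ denote the sheaf cohomology of the nerve of $\Phi$ with coefficients in the discrete module $A$; see \cite{Wi} and \cite[Section 5.2]{De}. We recall how it is computed from Godement's resolution. On any space let $\cZ^0$ be the constant sheaf $A$, let $\cG^r$ be the sheaf of all sections of $\cZ^r$, continuous or not, and let $\cZ^{r+1}=\cG^r/\cZ^r$. Write $\partial\colon\cG^r\to\cZ^{r+1}\subseteq\cG^{r+1}$ for the natural map. Then $H^*_{ss}(\Phi,A)$ is the cohomology of the double complex $\Gamma(\Phi^n,\cG^r)$, with total differential $\partial+(-1)^r\delta$.

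\begin{Theo}\label{sheaf}
Let $\cM$ be a topological crossed module for which $\mu$ is a covering morphism onto its image. There is a class $k(\cM)\in H^3_{ss}(Q,A)$ such that a covering morphism $\theta\colon\Phi\to Q$ is the $\cM$-kernel of a covering extension if and only if $\theta^*k(\cM)=0$ in $H^3_{ss}(\Phi,A)$. In that case $H^2_{ss}(\Phi,A)$ acts freely and transitively on the equivalence classes of these extensions.

If $Q$ is locally compact and totally disconnected, these cohomology groups are those of continuous cochains.
\end{Theo}

\begin{prf}
The rows $r=0$ and $r=1$ of the double complex are $C$ and $D$, and the map between them is $\rho$. So (\ref{cone}) is the quotient of the total complex by the subcomplex $R$ formed by the rows $r\ge2$. On a point, $\cG^r=0$ for $r\ge1$. Hence $R$ is zero in degrees at most $2$, and
\[
H^3(R)=\{\eta\in\Gamma(\Phi,\cZ^2):\delta\eta=0\}.
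\]

We claim that $H^3(R)=0$. Let $\delta\eta=0$. Restricting this equation to $\{a\}\times\Phi$ shows that the pull-back of $\eta$ by the translation $z\mapsto az$ is $a\cdot\eta$. So it suffices to prove that $\eta$ vanishes near $e$. There $\eta$ is represented by a family of germs $c=(c_y)$ with $c_y(y)=0$, and $\delta c=\rho f$ on a neighbourhood of $(e,e)$ for some function $f$. Let $b$ be a function representing $c_e$. The equality of germs at $(e,e)$ says that
\[
y\cdot b(z)-b(yz)+b(y)=f(y,z)-f(e,e)
\]
for all $y,z$ in a fixed small neighbourhood $V$ of $e$. In particular $f(y,e)=f(e,e)$. For $y\in V$, the equality of germs at $(y,e)$ gives
\[
y\cdot b(z)-c_y(yz)=f(y,z)-f(y,e)\qquad\text{for $z$ near $e$}.
\]
Hence $c_y(yz)=b(yz)-b(y)$. So $c=\rho b$ on $V$, and the claim follows. Consequently the natural map $H^n_{ss}(\Phi,A)\to\HH^n(\Phi,\lambda;A)$ is bijective for $n=2$ and injective for $n=3$.

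Next we extend the cocycle $(k,\kappa)$ of Theorem \ref{ext}, for $\Phi=Q$, to a cocycle of the total complex. Let $\tau$ represent a slice on a small open set $O\subseteq X$. Then $\tau$ is a slice at every point of $O$, so we can write
\[
\tau(x')=c^\tau_x(x')\,\sigma_{\tau(x)}(x')\qquad(x\in O,\ x'\text{ near }x).
\]
By (\ref{conn}) and the smallness of $O$, the family $c^\tau$ descends to a section of $\cG^1$ over the image of $O$ in $Q$. This section is unchanged if $\tau$ is translated by an element of $M$. If $\tau$ is replaced by $b\tau$, with $b$ flat, it changes by $\rho b$. The images of the $c^\tau$ in $\cZ^2$ therefore agree on overlaps, and define a section $\eta\in\Gamma(Q,\cZ^2)$.

Choose $\tau_1,\tau_2,\tau_3$ near $x,y,xy$. Then $\tau_1(x')\tau_2(y')=f(x',y')\tau_3(x'y')$ with $f$ flat. Substituting the definitions of $c^{\tau_j}$ and $\kappa$ gives $\rho f=\kappa+\delta c$ near $(\bar x,\bar y)$, where the three terms of $\delta c$ are formed from the appropriate $c^{\tau_j}$. Thus $\partial\kappa+\delta\eta=0$, and $(k,\kappa,\eta)$ is a cocycle. Let $k(\cM)$ be its class.

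Products, connections and slices pull back from $E$ to $E\times_Q\Phi$. So $\theta^*k(\cM)$ maps to $k(\cM,\theta,\lambda)$, and the first two assertions follow from Theorem \ref{ext}.

Finally, if $Q$ is locally compact and totally disconnected, then so is $\Phi^n$. It is then a disjoint union of profinite spaces, so every open cover has a disjoint open refinement. Hence taking global sections is exact, and each column of the double complex resolves the group of continuous functions $\Phi^n\to A$.
\end{prf}

\begin{cor}\label{lpc}
Suppose that the path component of $e$ in $X$ is locally path connected, though not necessarily open. Then in Theorem \ref{main} the kernels are the covering morphisms $\theta\colon\Phi\to\pi_0X$, for the quotient topology on $\pi_0X$, and $\HH^2,\HH^3$ may be replaced by $H^2_{ss},H^3_{ss}$.
\end{cor}

\begin{prf}
The set $\mu W(U)$ is the path component of $e$ in $U$. By hypothesis it is a neighbourhood of $e$ in $\mu M_N$, so Theorem \ref{sheaf} applies to $\cM_N$.
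\end{prf}

In the totally disconnected locally compact case no smaller group would serve for the obstruction. The proof of this is by dimension shifting; compare the construction of crossed modules in \cite{WW}. From now on $X_0$ denotes the connected component of $e$ in $X$.

\begin{prop}
Let $Q$ be locally compact and totally disconnected, and let $A$ be a discrete $Q$-module with continuous action. Every class in $H^3_{ss}(Q,A)$ is $k(\cM)$ for the universal covering of the identity component of a topological group $X$ with $X/X_0=Q$ and $\pi_1X=A$.
\end{prop}

\begin{prf}
Represent the class by a normalised continuous cocycle $k$. Let $J$ be the group of continuous functions $Q\to A$, with the compact-open topology and the action $(a\cdot\phi)(b)=a\cdot\phi(a^{-1}b)$. It contains $A$ as the constants, and $k=\delta F$ for the continuous cochain $F(a_1,a_2)(b)=b\cdot k(b^{-1},a_1,a_2)$.

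Let $M$ be the Hartman--Mycielski group \cite{HM} of step functions $[0,1)\to J$, with the topology of convergence in measure. It is a topological $Q$-module containing $J$. Setting a function equal to zero on $[0,t)$ contracts $M$ and each basic neighbourhood of zero. The formula
\[
(m,a)(n,b)=(m+a\cdot n+F(a,b),\ ab)
\]
makes $X=(M/A)\times Q$ a topological group whose identity component has universal covering $M$. The same formula defines a continuous product on $M\times Q$ with associator $k$. Using continuous local inverses as slices gives $\kappa=0$ and $\eta=0$.
\end{prf}

\section{Coverings of locally compact groups}

We now ask which subgroups of $\pi_1X$ are realised by a surjective covering morphism, with no condition on $\Phi$. In \cite{BM} the obstruction is killed by taking $\Phi$ to be free. Our substitute is the construction of Higman, Neumann and Neumann \cite{HNN}. It applies to any topological group.

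\begin{prop}\label{hnn}
A covering morphism $p\colon H\to X$ is the restriction to an open subgroup of a surjective covering morphism if and only if, for every $g\in X$, conjugation by $g$ lifts to a topological isomorphism $\alpha_g$ between two open subgroups of $H$.
\end{prop}

\begin{prf}
For necessity, conjugate by an element above $g$. For sufficiency, let $E$ be generated by $H$ and symbols $t_g$, subject to $t_ght_g^{-1}=\alpha_g(h)$ for $h$ in the domain of $\alpha_g$. By \cite{HNN}, $H$ embeds in $E$. Extend $p$ by $p(t_g)=g$. The local inverse of $H\to X$ satisfies the equations of Lemma \ref{top} for these generators, and in the resulting topology $H$ is an open subgroup.
\end{prf}

For the rest of this section $X$ is locally compact. Let $\cC$ be the set of compact subgroups $C$, normalised by $X_0$, such that $X_0C$ is open and $G_C=X_0C/C$ is a Lie group. By the Gleason--Yamabe theorem \cite[Chapter IV]{MZ}, every neighbourhood of $e$ contains a member of $\cC$. Since Lie groups have no small subgroups, each member contains all sufficiently small subgroups of $X$. So $\cC$ is directed downwards. It is also invariant under conjugation.

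Each $G_C$ is connected, and $P_C=\pi_1G_C$ is a finitely generated abelian group. For an abelian group $B$ put
\[
\check H^1(X_0;B)=\varinjlim_{C\in\cC}\Hom(P_C,B).
\]
This is the first \v Cech cohomology group of $X_0$, but the formula may be taken as its definition. The group $X$ acts on it by conjugation, and its elements can be evaluated on $\pi_1X$ through the maps $\pi_1X\to P_C$.

For a subgroup $R$ of $P_C$, let $H(C,R)$ be the pull-back to $X_0C$ of the connected covering group $\tilde G_C/R$ of $G_C$. Then $H(C,R)\to X$ is a covering morphism, whose image on $\pi_1$ is the inverse image of $R$.

\begin{lem}\label{RC}
Let $p\colon E\to X$ be a covering morphism. There are $C_0\in\cC$ and subgroups $R_C\subseteq P_C$, for $C\subseteq C_0$ in $\cC$, such that:
\begin{enumerate}[(i)]
\item $H(C,R_C)$ is isomorphic over $X$ to an open subgroup $H_C$ of $E$;
\item if $C'\subseteq C$, then $R_{C'}$ is the inverse image of $R_C$;
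\item if $g=p(\tilde g)$, then for all sufficiently small $C$ we have $\tilde gH_C\tilde g^{-1}=H_{gCg^{-1}}$, and conjugation by $g$ carries $R_C$ onto $R_{gCg^{-1}}$.
\end{enumerate}
\end{lem}

\begin{prf}
Choose a symmetric open neighbourhood $U$ of $e$ such that the local inverse $\sigma$ is defined on $UUU$ and preserves products of three elements of $U$. Take $C_0\subseteq U$. For $C\subseteq C_0$, choose a connected symmetric open neighbourhood of the identity in $G_C$ whose inverse image $O$ lies in $U$. Let $H_C$ be the open subgroup generated by $\sigma(O)$. It contains $\sigma(C)$ as a compact normal subgroup.

The map $H_C/\sigma(C)\to G_C$ takes $\sigma(O)/\sigma(C)$ homeomorphically onto $O/C$. So it is a covering morphism with connected domain, and is therefore $\tilde G_C/R_C\to G_C$ for a unique $R_C$. Since $\sigma(C)$ maps isomorphically onto $C$, the natural map $H_C\to H(C,R_C)$ is an isomorphism. This proves (i), and identifies $P_C/R_C$ with $H_C\cap\Ker p$.

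As $H_C/\sigma(C)$ is connected, $H_C$ is the smallest open subgroup containing $\sigma(C)$. Hence $H_{C'}\subseteq H_C$ when $C'\subseteq C$. This inclusion induces a morphism of the connected coverings over $G_{C'}\to G_C$. The resulting map $P_{C'}/R_{C'}\to P_C/R_C$ is an inclusion of subgroups of $\Ker p$, which proves (ii). Finally, $\tilde g\sigma(C)\tilde g^{-1}=\sigma(gCg^{-1})$ for small $C$, and (iii) follows.
\end{prf}

\begin{Theo}\label{lc}
Let $X$ be a locally compact group and let $N$ be an $X$-invariant subgroup of $\pi_1X$. There is a surjective covering morphism $p\colon\tilde X\to X$ with $p_*\pi_1\tilde X=N$ if and only if there are
\begin{enumerate}[(i)]
\item a finite-dimensional $X$-invariant subspace $V$ of $\check H^1(X_0;\QQ)$, and
\item an integer $n\ge1$ and a finite $X$-invariant subgroup $T$ of $\check H^1(X_0;\ZZ/n)$,
\end{enumerate}
such that every element of $\pi_1X$ annihilated by $V$ and $T$ lies in $N$.
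\end{Theo}

\begin{prf}
Suppose that $p$ exists. Take $R_C$ from Lemma \ref{RC} and put $B_C=P_C/R_C$. Then $N$ is the kernel of $\pi_1X\to B_{C_0}$. Let $B_{C_0}$ have $r$ generators, and let $n$ be the order of its torsion subgroup. Each $B_C$ embeds in $B_{C_0}$, so it too is generated by $r$ elements.

Let $V$ and $T$ be the unions of the images of $\Hom(B_C,\QQ)$ and $\Hom(B_C,\ZZ/n)$ in $\check H^1$. These unions are directed, so $\dim V\le r$ and $|T|\le n^r$. They are invariant by Lemma \ref{RC}(iii). If $\gamma\in\pi_1X$ is annihilated by both, then its image in $B_{C_0}$ is a torsion element of $nB_{C_0}$. Such an element is zero, and so $\gamma\in N$.

Conversely, let $V$ and $T$ be given, and let $N_0\subseteq N$ be their annihilator. Choose $C_0$, and homomorphisms on $P_{C_0}$ which represent a basis of $V$ and the elements of $T$. For $C\subseteq C_0$, let $R_C$ be the common kernel of the induced homomorphisms on $P_C$. It is the inverse image of $R_{C_0}$. So the natural map embeds $H(C,R_C)$ as an open subgroup of $H=H(C_0,R_{C_0})$. The image of $\pi_1H$ in $\pi_1X$ is $N_0$.

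Fix $g\in X$. The transforms of the chosen classes by $g$ and $g^{-1}$ are linear combinations of those classes. These finitely many relations in the direct limit already hold on $P_C$ for small $C$. For such $C$, conjugation by $g$ carries $R_C$ onto $R_{gCg^{-1}}$, and hence lifts to an isomorphism
\[
H(C,R_C)\longrightarrow H(gCg^{-1},R_{gCg^{-1}})
\]
between open subgroups of $H$. Proposition \ref{hnn} gives a surjective covering morphism $E\to X$ with image $N_0$ on $\pi_1$. Lifting loops embeds $N/N_0$ in its kernel, and the image is normal in $E$ because $N$ is invariant. The quotient of $E$ by this subgroup is the required $\tilde X$.
\end{prf}

\begin{cor}
Every finite-dimensional locally compact group is the quotient of a simply connected locally compact group by a discrete normal subgroup.
\end{cor}

\begin{prf}
The dimensions of the $G_C$ are bounded \cite[Chapter IV]{MZ}. Choose $C_0$ for which the dimension is greatest. For $C\subseteq C_0$ the map $G_C\to G_{C_0}$ is then a finite covering, so $P_C$ embeds in $P_{C_0}$. As above, $\check H^1(X_0;\QQ)$ is finite-dimensional and each $\check H^1(X_0;\ZZ/n)$ is finite. A based null-homotopy in $G_{C_0}$ lifts uniquely to every $G_C$, and hence to $X_0=\varprojlim G_C$. So $\pi_1X$ embeds in $P_{C_0}$. Apply Theorem \ref{lc} with $N=0$, taking $n$ to be the order of the torsion subgroup of $P_{C_0}$, and $V,T$ to be the whole cohomology groups.
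\end{prf}

\section{Examples}

Both groups below are metrisable and semi-locally simply connected. They show that local path connectedness cannot simply be omitted from the statements in \cite{BM}.

\begin{example}\label{shift}{\em
{\em A locally compact group with no surjective simply connected covering group.}
Inside the field $\QQ(t)$ let
\[
G=\ZZ v\oplus\QQ[t,t^{-1}],\qquad v=(t-1)^{-1}.
\]
Since $tv=v+1$ and $t^{-1}v=v-t^{-1}$, multiplication by $t$ is an automorphism of $G$. Let $\hat G$ be the compact dual of the discrete group $G$, and let $X=\hat G\rtimes\ZZ$, with the generator acting by the dual automorphism.

We have $X_0=\hat G=\TT\times S^{\ZZ}$, where $\TT$ is the circle and $S$ is the solenoid dual to $\QQ$. Since $\pi_1S=0$, the group $X$ is semi-locally simply connected and $\pi_1X=\ZZ$. Its identity component is open and has the simply connected covering group $\RR\times S^{\ZZ}$. In particular $X$ has a surjective simply connected covering {\em space}.

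The annihilators $C$ of the finitely generated subgroups $F$ of $G$ are cofinal in $\cC$, and $\Hom(P_C,\QQ)=F\otimes\QQ$. Hence
\[
\check H^1(X_0;\QQ)=G\otimes\QQ\subseteq\QQ(t).
\]
No non-zero finite-dimensional subspace of $\QQ(t)$ is invariant under multiplication by $t$. So $V=0$ in Theorem \ref{lc}, and the fundamental group of every surjective covering group of $X$ has finite index in $\ZZ$.

Thus Corollary 5.6 of \cite{BM} fails for $X$. So does Theorem 5.4 of \cite{BM}, as one sees by taking a free group $\Phi$ mapping onto $\pi_0X$.}
\end{example}

\begin{example}\label{circle}{\em
{\em A circle which no covering morphism unwraps.}
Give the group of step functions $[0,1)\to\TT$ the metric $\int|x-y|$. Let $X$ be the subgroup generated by the constants and by the step functions which have rational points of discontinuity and take roots of unity as values. Then $Q=X/\TT$ is countable and metrisable. So $X_0=\TT$, $\pi_0X=Q$ and $\pi_1X=\ZZ$. A small ball contains no whole coset of $\TT$, so $X$ is semi-locally simply connected.

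Since $X$ is abelian and $\TT$ is divisible, $X$ is isomorphic to $\TT\times Q$ as an abstract group. Therefore $\RR\times Q$ is an abstract extension of the type of the crossed module $\RR\to X$, and the obstruction of \cite{Ta} and \cite{BM} is zero for every $\theta$.

Now let $p\colon\tilde X\to X$ be any covering morphism, and let its local inverse $\sigma$ preserve products of pairs of elements of a ball $U$ about $e$. Put $\zeta=e^{2\pi i/n}$. For $1\le j\le n$ let $x_j$ be equal to $\zeta$ on $[(j-1)/n,j/n)$ and to $1$ elsewhere. For large $n$, all powers of each $x_j$ lie in $U$, and so do all the products $x_1\cdots x_j$. Hence the elements $\sigma(x_j)$ commute, each has $n$th power $1$, and their product is $\sigma(\zeta)$. So $\sigma(\zeta)^n=1$. But $\sigma(\zeta)^n$ is the end point of the lift of the generator of $\pi_1\TT$. We conclude that $p_*\pi_1\tilde X=\pi_1X$ for every covering morphism, surjective or not.

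By Corollary \ref{lpc}, the class of $\RR\to X$ in $H^3_{ss}(Q,\ZZ)$ remains non-zero after pull-back along every covering morphism to $Q$, although its image in the cohomology of the abstract group $Q$ is zero. The example is modelled on the role of $\pi_2$ as an obstruction to enlarging local groups, which is familiar from the work of van Est and Korthagen \cite{vEK}. Here $Q$ is dense in the quotient of a contractible group by a circle.}
\end{example}

\end{document}
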